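\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\newtheorem{COR}[THEOREM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THEOREM]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\title[A selection principle for Euler-alignment systems with general forces]{Sticky particle dynamics and a selection principle for 1D Euler-alignment systems with general forces}
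\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global wellposedness of the 1D pressureless Euler system, for measure-valued density and bounded velocity, under a general nonlocal force that is Lipschitz in the position, the velocity and the state of the flock. This covers the Motsch--Tadmor model, nonlinear $p$-alignment with $p\ge2$, and self-propelled flocks, which lack the conserved quantity behind the existing theory for the Cucker--Smale force. The solution is selected by two conditions: the velocity is one-sided Lipschitz at positive times, and no energy is created at time zero. It is the limit of the \emph{sticky particle dynamics}, and it depends on the data with modulus $\e\exp(C\sqrt{\log(1/\e)})$. Lipschitz dependence is false in this generality. As an application, radially symmetric solutions of the Euler-alignment system in every dimension have a unique admissible radial continuation past blowup. The main tool is a nearly Lipschitz estimate for the velocities of two sticky flows.
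\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the pressureless system
\begin{equation}\label{e:EA}
\left\{\begin{aligned}
\p_t\rho+\nabla\cdot(\rho u)&=0,\qquad (t,x)\in\R_+\times\R^d,\\
\p_t(\rho u)+\nabla\cdot(\rho u\otimes u)&=\rho\,F[f(t)](x,u),
\end{aligned}\right.
\end{equation}
with initial data $(\rho^0,u^0)$. The density $\rho(t)$ belongs to the space $\cP_c(\R^d)$ of compactly supported probability measures, and $f(t)=(\mathrm{id},u(t))_\#\rho(t)$ is the distribution of the agents in phase space. An agent with position $x$ and velocity $v$ feels the force $F[f](x,v)$.

Put $\cB_R=\{(x,v):|x|\le R,\ |v|\le R\}$, and let $\cW_p$ denote the Wasserstein distances. On phase space we use the metric $|x-y|+|v-w|$. Our standing assumptions are the following, for every $R>0$ and all probability measures $f,g$ supported in $\cB_R$.
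\begin{itemize}
\item[(F1)] There is a constant $L_R$ such that, for $(x,v),(y,w)\in\cB_R$,
\[
|F[f](x,v)-F[g](y,w)|\le L_R\big(|x-y|+|v-w|+\cW_1(f,g)\big).
\]
\item[(F2)] There is a constant $C_0\geq0$, independent of $R$, such that $v\cdot F[f](x,v)\le C_0R(1+R)$ whenever $|x|\le R$ and $|v|=R$.
\end{itemize}
The first is the Cauchy--Lipschitz condition for the underlying particle system, and the second keeps the particles from escaping to infinity. We assume no symmetry, monotonicity or linearity.

\subsection{Alignment models}
System \eqref{e:EA} is the monokinetic description of the particle dynamics
\begin{equation}\label{e:ODE}
\dot x_i=v_i,\qquad \dot v_i=F[f_N](x_i,v_i),\qquad f_N=\sum_{j=1}^Nm_j\delta_{(x_j,v_j)}.
\end{equation}
The main examples are the alignment forces
\begin{equation}\label{e:align}
F[f](x,v)=\Big(\int\phi(x-y)\dd f(y,w)\Big)^{-\theta}\int\phi(x-y)\,|w-v|^{p-2}(w-v)\dd f(y,w),
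\end{equation}
where $p\ge2$, $\theta\in[0,1]$, and the communication protocol $\phi\ge0$ is locally Lipschitz, with $\phi>0$ if $\theta>0$. The choice $p=2$, $\theta=0$ is the Cucker--Smale force \cite{CS}, for which \eqref{e:EA} is the usual Euler-alignment system. The choice $p=2$, $\theta=1$ is the model of Motsch and Tadmor \cite{MT}, and $p>2$ gives nonlinear alignment \cite{HHK,Tad}.

Each of these satisfies (F1), since the integrands are locally Lipschitz and, when $\theta>0$, the denominator is at least $\min_{|z|\le2R}\phi(z)$. Each satisfies (F2), since $v\cdot(w-v)\le0$ when $|w|\le|v|$. One may add a self-propulsion term $(\alpha-\beta|v|^2)v$ with $\beta\ge0$, as in \cite{DCBC}, and an interaction force $-\nabla W*\rho$ with $\nabla W$ Lipschitz.

\subsection{Existing wellposedness theory}
Smooth solutions can blow up in finite time \cite{TT,CCTT}, so a global theory has to allow concentrations of mass. For the Cucker--Smale force in one dimension, Leslie and Tan \cite{LT} gave such a theory. They showed that a scalar balance law selects a unique weak solution, that this solution is the limit of sticky particles, and that it flocks. Galtung \cite{Gal} identified it with a gradient flow. Entropic solutions have since been studied for further nonlocal interactions \cite{LT26} and for unidirectional flows \cite{AL}.

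Both \cite{LT} and \cite{Gal} rest on one identity. If $\Phi$ is the odd primitive of the even function $\phi$, then $\psi=u+\Phi*\rho$ is transported by the flow. This reduces the problem to first order. The identity is lost when the force is normalized, when it is nonlinear in the velocity, and when $d\geq2$, even for radial flows.

Without it, much less is known. There are critical thresholds for smooth solutions \cite{TT,Tan}, flocking estimates for solutions that stay smooth \cite{BT}, and weak--strong uniqueness results \cite{GRSW}. For nonlinear alignment, Carrillo, Choi and Tadmor \cite{CCT} construct global solutions of a relaxed system, which contains a Reynolds stress and a defect force. To our knowledge, no global existence and uniqueness theorem for general data was available for the 1D Motsch--Tadmor or $p$-alignment systems, or for radial flows of the Euler-alignment system.

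\subsection{Weak solutions and selection principles}
Weak solutions are not unique, even if $d=1$, $F=0$ and the energy does not increase \cite{Bou}. For $F=0$, the sticky solution was constructed in \cite{ERS,BG}. Huang and Wang \cite{HW}, following Bouchut and James \cite{BJ}, characterized it by the bound $\p_xu\le1/t$ and continuity of the energy at $t=0$. Hynd and Kim \cite{HK} recently gave a Lagrangian proof of uniqueness. The characterization extends to constant $\phi$ \cite{HHW}, and \cite{DMN} treats a nonautonomous system. Leslie and Tan ask in \cite[Section 1.4]{LT} whether the approach of \cite{HW} can handle a nonconstant protocol. We prove that its selection principle is valid for every force satisfying (F1) and (F2).

\subsection{Stability without a conserved quantity}
We use the Lagrangian framework of Natile and Savar\'e \cite{NS} and of Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW}, who allowed forces depending on the positions. Let $X(t,m)$ be the position of the mass label $m\in(0,1)$, and let $V=\p_tX$. The sticky motion is driven by a function $Y$, the initial velocity plus the time integral of the force. For the Cucker--Smale force, $Y$ is a function of $X$ and the data. In general it depends on the whole history of $V$, so the velocities of two solutions must be compared.

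This is the obstacle. A small change in the time of a collision produces an error of order one in $V$. The estimate of \cite{NS} bounds the velocity error only by the square root of the perturbation, and a square root in Gr\"onwall's inequality does not give uniqueness.

We show that the time integral of $|V-\wt V|$ is bounded linearly by the perturbation, up to the square root of a logarithm (Proposition \ref{p:vel}). The difference of the collision impulses of two flows defines a partition of the labels, each interval of which lies in a cluster of one flow or the other. On these intervals the velocity error is the rate at which gaps close. The closing of large gaps is paid for by the dissipation of $\|X-\wt X\|_{L^2}^2$. A small gap contributes little more than its own size, because gaps cannot reopen quickly. The logarithm counts the mass scales involved. We then choose the smallest scale last, as in Yudovich's uniqueness argument \cite{Yud}.

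\subsection{Main results and structure of the paper}
Here is a summary. The precise statements are given in the text.
\begin{itemize}
\item \textbf{Existence and Uniqueness.} Let $d=1$. For all $\rho^0\in\cP_c(\R)$ and $u^0\in L^\infty(\rho^0)$, exactly one weak solution of \eqref{e:EA} is one-sided Lipschitz for $t>0$ and creates no energy at $t=0$ (Theorem \ref{t:main}). For the Cucker--Smale force it is the entropic solution of \cite{LT} (Corollary \ref{c:LT}).
\item \textbf{Stability and Approximability.} An error $\e$ in the data produces an error at most $C\e\exp(C\sqrt{\log(1/\e)})$ in the solution. In particular, sticky particles converge, at the rate $N^{-1+o(1)}$ if $u^0$ is Lipschitz (Theorem \ref{t:main}). An error of order $\e\sqrt{\log(1/\e)}$ can occur (Proposition \ref{p:sharp}).
\item \textbf{Higher Dimensions.} For radial data and rotation invariant forces, the same two conditions select a unique global radial solution in every dimension (Theorem \ref{t:radial}).
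\item \textbf{Flocking.} The solutions of the 1D Motsch--Tadmor and $p$-alignment systems flock if $2\le p<3$ and $\phi$ has a fat tail (Theorem \ref{t:flock}).
\end{itemize}
Assumption (F1) excludes singular protocols, which \cite{LT} allows for the Cucker--Smale force, and it excludes $p<2$. We make no claim about those cases.

\subsubsection*{Outline of the paper}
Section \ref{s:lag} defines Lagrangian solutions, and Section \ref{s:sticky} shows that sticky particles are examples. Section \ref{s:wp} contains the velocity estimate and the wellposedness of the Lagrangian problem. Section \ref{s:sel} proves the selection principle. Sections \ref{s:radial} and \ref{s:flock} treat radial flows and flocking.

\section{The Lagrangian formulation}\label{s:lag}

We take $d=1$, except in Definition \ref{d:weak} and Section \ref{s:radial}. The norm and inner product of $L^2(0,1)$ are written $\|\cdot\|$ and $\la\cdot,\cdot\ra$.

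\subsection{Rearrangements and clusters}
The \emph{monotone rearrangement} of $\rho\in\cP_c(\R)$ is
\[
X(m)=\inf\{x:\rho((-\infty,x])>m\},\qquad m\in(0,1).
\]
It is nondecreasing and right-continuous, it pushes Lebesgue measure forward to $\rho$, and $\cW_2(\rho,\wt\rho)=\|X-\wt X\|$. The \emph{Lagrangian data} of $(\rho^0,u^0)$ are the rearrangement $X^0$ of $\rho^0$ and $V^0=u^0\circ X^0$.

A \emph{cluster} of $X$ is a maximal open interval on which $X$ is constant. Let $P_X$ be the orthogonal projection that replaces a function by its mean on each cluster and leaves it unchanged elsewhere. Since $X$ is one-to-one outside the closures of the clusters, the range of $P_X$ is $\{\zeta\circ X:\zeta\in L^2(\rho)\}$. Smooth functions $\zeta$ give a dense subset of this range.

\begin{LEMMA}\label{l:kin}
Let $X(t,m)$ be bounded, nondecreasing in $m$, and uniformly Lipschitz in $t$. Then $V=\p_tX$ satisfies $P_{X(t)}V(t)=V(t)$ for a.e.\ $t$.
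\end{LEMMA}
\begin{proof}
The Lipschitz function $X(\cdot,m)-X(\cdot,m')$ has derivative zero a.e.\ on its zero set. By Fubini's theorem, for a.e.\ $t$ we have $V(t,m)=V(t,m')$ for a.e.\ pair $(m,m')$ in a common cluster of $X(t)$.
\end{proof}

\subsection{Lagrangian solutions}
\begin{DEF}\label{d:lag}
Let $X:[0,T]\times(0,1)\to[-R,R]$ be nondecreasing in $m$ and $R$-Lipschitz in $t$, with $X(0)=X^0$, and let $V^0\in L^\infty(0,1)$. Put
\begin{gather*}
V=\p_tX,\qquad f(t)=(X(t),V(t))_\#\mathrm{d}m,\qquad a(t)=F[f(t)](X(t),V(t)),\\
Y(t)=V^0+\int_0^ta(\tau)\dd\tau,\qquad \Pi(t,m)=\int_0^m(Y-V)(t,m')\dd m'.
\end{gather*}
We call $X$ a \emph{Lagrangian solution} with data $(X^0,V^0)$ and bounds $(R,K)$ if, for a.e.\ $t$,
\begin{itemize}
\item[(L1)] $\Pi(t,\cdot)\ge0$, $\Pi(t,1)=0$, and $\la Y(t)-V(t),X(t)\ra=0$;
\item[(L2)] $\frac KtX(t)-V(t)$ is a.e.\ equal to a nondecreasing function.
\end{itemize}
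\end{DEF}

The quantity $\Pi(t,m)$ is the total impulse that collisions have passed from left to right across the label $m$. For every bounded nondecreasing $W$, integration by parts gives
\begin{equation}\label{e:cone}
\la V(t)-Y(t),W\ra=\int_{(0,1)}\Pi(t,m)\dd W(m)\ge0.
\end{equation}
Taking $W=X(t)$ and using the continuity of $\Pi$ in $m$, we find that
\begin{equation}\label{e:supp}
\Pi(t,\cdot)=0\quad\text{outside the clusters of }X(t).
\end{equation}
Thus $Y-V$ has mean zero on each cluster and vanishes a.e.\ outside the clusters. Together with Lemma \ref{l:kin}, this gives
\begin{equation}\label{e:proj}
V(t)=P_{X(t)}Y(t).
\end{equation}
Finally, (L2) writes $V(t)$ as a difference of two monotone functions, so its essential variation satisfies
\begin{equation}\label{e:var}
\Var V(t)\le 2R+4RK/t.
\end{equation}
All these statements hold for a.e.\ $t$.

\section{The sticky particle dynamics}\label{s:sticky}

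Take masses $m_i>0$ with sum $1$, positions $x_1^0<\dots<x_N^0$, and velocities $v_i^0$. The particles follow \eqref{e:ODE} until some of them meet. Each group that meets is then given its mass-weighted mean velocity, and the evolution restarts. By (F1), the system \eqref{e:ODE} is locally Lipschitz, so particles with the same position and velocity stay together. There are at most $N-1$ collision times.

We associate to the particles the step function $X(t,m)=x_i(t)$ for $\sum_{j<i}m_j\le m<\sum_{j\le i}m_j$, and we define $V^0$ from the $v_i^0$ in the same way.

\begin{PROP}\label{p:sticky}
Suppose all $(x_i^0,v_i^0)$ lie in $\cB_{R^0}$. Then the sticky particle dynamics is global. For each $T>0$, the function $X$ is a Lagrangian solution on $[0,T]$ with bounds
\begin{equation}\label{e:bounds}
R=(2+R^0)e^{(C_0+1)T},\qquad K=1+(L_R+1)T.
\end{equation}
More precisely,
\begin{equation}\label{e:ole}
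\big(t^{-1}+L_R+1\big)X(t)-V(t)\quad\text{is nondecreasing for }0<t\le T.
\end{equation}
\end{PROP}

\begin{proof}
Let $\varrho(t)=(2+R^0)e^{(C_0+1)t}-1$, so that $\varrho'=(C_0+1)(1+\varrho)$. Collisions do not increase $\max_i|v_i|$. At a first time when some $|x_i|$ or $|v_i|$ reached $\varrho$, its left derivative would be at least $\varrho'$. But that derivative is at most $\varrho$ in the first case, and at most $C_0(1+\varrho)$ in the second, by (F2). Hence the particles remain in $\cB_{\varrho(t)}$ and the dynamics is global.

Between collisions, $Y-V$ is constant in time. Just before a collision, the velocities in each group that meets are nonincreasing in the index. The function $m\mapsto\int_0^mV$ is therefore concave on the new cluster, and the collision replaces it there by its chord. So $\Pi$ increases inside the new cluster and is unchanged elsewhere. Since $\Pi(0,\cdot)=0$ and clusters only grow, $\Pi(t,\cdot)$ is nonnegative and vanishes outside the clusters. This proves (L1).

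For \eqref{e:ole}, consider a gap $g=x_{k+1}-x_k$ while it is positive, and let $r=\dot g/g$. Between collisions, (F1) gives
\[
\dot r\le L_R(1+|r|)-r^2.
\]
At a collision that does not close this gap, particle $k$ is the last, hence the slowest, member of its group, and particle $k+1$ is the fastest member of its own group. So $r$ cannot jump up. The function $\lambda=t^{-1}+L_R+1$ satisfies
\[
\dot\lambda+\lambda^2-L_R(1+\lambda)=(L_R+2)t^{-1}+1>0
\]
and is infinite at $t=0$. Therefore $r\le\lambda$. Once the gap has closed, $\dot g=g=0$. In both cases $\dot g\le\lambda g$, which is \eqref{e:ole}, and (L2) follows.
\end{proof}

Estimates like \eqref{e:ole} are familiar for forces that depend only on the positions; see \cite{Hynd}.

\section{Wellposedness of the Lagrangian problem}\label{s:wp}

\begin{THEOREM}\label{t:lag}
Assume \textup{(F1)} and \textup{(F2)}.
\begin{itemize}
\item[(a)] \emph{(Uniqueness and Stability)} Let $X,\wt X$ be Lagrangian solutions on $[0,T]$ with bounds $(R,K)$. If $0<\e\le\frac12$ and $\|X^0-\wt X^0\|+\|V^0-\wt V^0\|\le\e$, then
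\begin{equation}\label{e:stab}
\sup_{t\le T}\|X(t)-\wt X(t)\|+\Big\|\int_0^T|V-\wt V|\dd t\Big\|\le C\e\exp\big(C\sqrt{\log(1/\e)}\big),
\end{equation}
where $C$ depends only on $T,R,K,L_R$. In particular, solutions with the same data coincide.
\item[(b)] \emph{(Existence)} Let $(X^0,V^0)$ be the Lagrangian data of $(\rho^0,u^0)$, with $|X^0|,|V^0|\le R^0$. There is a function $X$ that, on every $[0,T]$, is a Lagrangian solution with these data and the bounds \eqref{e:bounds}, and satisfies \eqref{e:ole} for a.e.\ $t$.
\end{itemize}
\end{THEOREM}

\subsection{The velocity estimate}
Let $X,\wt X$ be Lagrangian solutions on $[0,T]$ with bounds $(R,K)$, and write
\[
D=X-\wt X,\qquad E=V-\wt V,\qquad Z=Y-\wt Y,\qquad b(t)=\|D(0)\|+\int_0^t\|Z(\tau)\|\dd\tau.
\]
By (L1) and \eqref{e:cone},
\[
\la D,E-Z\ra=-\la\wt X,V-Y\ra-\la X,\wt V-\wt Y\ra\le0.
\]
Since $\p_tD=E$, we obtain the usual contraction estimate
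\begin{equation}\label{e:contr}
\|D(t)\|\le b(t).
\end{equation}
The next proposition says that the same quantity almost controls the length of the path $t\mapsto D(t,m)$. Its proof does not use the form of the force.

\begin{PROP}\label{p:vel}
There is a constant $C=C(T,R,K)$ such that, for all $0<s\le T/2$ and $0<\delta<1$,
\begin{equation}\label{e:vel}
\Big\|\int_s^{2s}|E|\dd t\Big\|\le C\sqrt{1+\log(1/\delta)}\;b(2s)+C\sqrt{\delta s}.
\end{equation}
\end{PROP}

\begin{proof}
\emph{Step 1: A partition adapted to both flows.}
For a.e.\ $t$, the function
\[
S(t,m)=\wt\Pi(t,m)-\Pi(t,m)=\int_0^m(E-Z)(t,m')\dd m'
\]
is Lipschitz in $m$ and vanishes at $m=0,1$. Let $\cJ(t)$ be the family of connected components of $\{m:S(t,m)\ne0\}$, and let $J\in\cJ(t)$. If $S>0$ on $J$, then $\wt\Pi>0$ on $J$ because $\Pi\ge0$. By \eqref{e:supp}, $J$ then lies in a single cluster of $\wt X(t)$. Likewise, if $S<0$ on $J$, then $J$ lies in a single cluster of $X(t)$.

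Let $Q=Q(t)$ be the orthogonal projection that averages over each $J\in\cJ(t)$ and is the identity elsewhere. The function $S$ vanishes at the endpoints of each $J$, and $\p_mS=0$ a.e.\ on $\{S=0\}$. Hence $Q(E-Z)=0$, that is,
\begin{equation}\label{e:split}
E=QZ+(I-Q)E.
\end{equation}
Put $\kappa(t,m,m')=1/|J|$ if $m,m'$ belong to the same $J\in\cJ(t)$, and $\kappa=0$ otherwise. This function is measurable because $S$ is measurable in $t$ and continuous in $m$. For $g,h\in L^2(0,1)$ we have
\begin{align}
(I-Q)g\,(m)&=\int\kappa\,\big(g(m)-g(m')\big)\dd m',\label{e:k1}\\
\la(I-Q)g,h\ra&=\frac12\iint\kappa\,\big(g(m)-g(m')\big)\big(h(m)-h(m')\big)\dd m\dd m'.\label{e:k2}
\end{align}

Now consider the sum of the gaps between two labels in the two flows,
\[
\sigma(t,m,m')=|X(t,m)-X(t,m')|+|\wt X(t,m)-\wt X(t,m')|,
\]
and set $q=\frac Kt\sigma-\p_t\sigma$. By (L2), $q\ge0$ a.e. Where $\kappa>0$, the labels $m,m'$ have the same position in one of the two flows, and by Lemma \ref{l:kin} they also have the same velocity in that flow. Therefore
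\begin{equation}\label{e:pm}
\big(D(m)-D(m'),\,E(m)-E(m')\big)=\pm(\sigma,\p_t\sigma)\qquad\text{a.e.\ on }\{\kappa>0\}.
\end{equation}

\emph{Step 2: Dissipation.}
By \eqref{e:k2}, \eqref{e:pm} and \eqref{e:split},
\begin{align*}
\iint\kappa\,\sigma q\dd m\dd m'&=\frac{2K}t\|(I-Q)D\|^2-2\la D,(I-Q)E\ra\\
&=\frac{2K}t\|(I-Q)D\|^2+2\la D,QZ\ra-\frac{\mathrm d}{\mathrm dt}\|D\|^2.
\end{align*}
Define $B(m)=\int_s^{2s}\int\kappa\,\sigma q\dd m'\dd t\ge0$. Integrating in time and using \eqref{e:contr}, we get
\begin{equation}\label{e:diss}
\int_0^1B(m)\dd m\le(2K+3)\,b(2s)^2.
\end{equation}

\emph{Step 3: Long intervals.}
Call $J\in\cJ(t)$ \emph{long} if $|J|>\delta$, and \emph{short} otherwise. Let $\kappa_\delta$ equal $\kappa$ on the long intervals and $0$ elsewhere. Since $|\p_t\sigma|\le q+\frac Kt\sigma$, identities \eqref{e:k1} and \eqref{e:pm} show that, on the long intervals,
\begin{equation}\label{e:long}
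|(I-Q)E|\le\int\kappa_\delta\,q\dd m'+\frac Kt\big(|D|+Q|D|\big).
\end{equation}
The integral of the last term over $[s,2s]$ has $L^2$ norm at most $2Kb(2s)$. It remains to bound
\[
A(m)=\int_s^{2s}\int\kappa_\delta\,q\dd m'\dd t.
\]
The kernel $\kappa_\delta$ has a majorant that does not depend on time:
\[
\kappa_\delta\le k(m,m'):=\min\Big\{\frac1\delta,\frac1{|m-m'|}\Big\},\qquad\int_0^1k(m,m')\dd m'\le2\ell_\delta,\quad\ell_\delta:=1+\log\frac1\delta.
\]
For a fixed pair $(m,m')$ and any $\eta>0$, the chain rule gives
\[
\int_s^{2s}q\,\mathbf 1_{\{\sigma\le\eta\}}\dd t\le K\eta\log2-\big[\min\{\sigma,\eta\}\big]_{t=s}^{t=2s}\le(K+1)\eta.
\]
On $\{\sigma>\eta\}$ we use $q\le\sigma q/\eta$ instead. Since $q\ge0$, it follows that for a.e.\ $m$ and every $\eta>0$,
\[
A(m)\le2(K+1)\ell_\delta\,\eta+\frac{B(m)}\eta.
\]
Minimizing over $\eta$, separately for each $m$, gives $A(m)^2\le8(K+1)\ell_\delta B(m)$. By \eqref{e:diss},
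\begin{equation}\label{e:A}
\|A\|\le C\sqrt{\ell_\delta}\;b(2s).
\end{equation}

\emph{Step 4: Short intervals.}
On any $J\in\cJ(t)$ we have $|(I-Q)E|\le\min\{4R,\Var_JE\}$. Hence, by \eqref{e:var},
\[
\sum_{J\text{ short}}\int_J|(I-Q)E|^2\dd m\le4R\,\delta\Var E(t)\le\frac{C\delta}t.
\]
By Minkowski's inequality, the short intervals contribute at most $C\sqrt{\delta s}$ to the left side of \eqref{e:vel}. The term $QZ$ in \eqref{e:split} contributes at most $\int_s^{2s}\|Z\|\dd t\le b(2s)$, and $(I-Q)E$ vanishes outside the intervals of $\cJ(t)$. Combining these facts with \eqref{e:long} and \eqref{e:A} proves \eqref{e:vel}.
\end{proof}

\subsection{Uniqueness and stability}
We prove Theorem \ref{t:lag}(a). Put
\[
\ell=\log\frac1\e,\qquad\Gamma(t)=\Big\|\int_0^t|E|\dd\tau\Big\|,\qquad y(t)=\sup_{\tau\le t}\|Z(\tau)\|.
\]
Fix $t\le T$ and let $n=\lceil\log_2(1/\e)\rceil\le C\ell$. The time interval $[0,2^{-n}t]$ contributes at most $2RT\e$ to $\Gamma(t)$. On the rest of $[0,t]$ we apply Proposition \ref{p:vel} with $\delta=\e^2$ and $s=2^{-j}t$, for $j=1,\dots,n$. Since $y$ is nondecreasing,
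\[
b(2^{1-j}t)\le\e+2^{1-j}\int_0^ty(\tau)\dd\tau.
\]
Summing over $j$ yields
\begin{equation}\label{e:Gamma}
\Gamma(t)\le C\ell^{3/2}\e+C\ell^{1/2}\int_0^ty(\tau)\dd\tau.
\end{equation}

We now use the force. The labels provide a coupling of $f(t)$ and $\wt f(t)$, so (F1) gives the pointwise bound
\[
|a-\wt a|\le L_R\big(|D|+|E|+\|D\|_{L^1}+\|E\|_{L^1}\big).
\]
Moreover, $\|D(\tau)\|\le\e+\Gamma(\tau)$, and $\int_0^t\|E\|_{L^1}\dd\tau\le\Gamma(t)$ by Fubini's theorem. Integrating in time and then taking the $L^2$ norm, we find $y(t)\le C(\e+\Gamma(t))$. Inserting this into \eqref{e:Gamma} and applying Gr\"onwall's inequality gives
\[
\Gamma(T)\le C\ell^{3/2}\e\,e^{CT\sqrt\ell}.
\]
This implies \eqref{e:stab}, after $C$ is enlarged. The right side of \eqref{e:stab} tends to $0$ with $\e$, which proves uniqueness. \qed

\subsection{Existence and approximability}\label{ss:exist}
We prove Theorem \ref{t:lag}(b). Divide $[-R^0,R^0]$ into $N$ disjoint intervals of equal length. Replace each interval of positive $\rho^0$-mass by one particle with the same mass, center of mass and momentum. These particles have distinct positions and lie in $\cB_{R^0}$. Their Lagrangian data $(X_N^0,V_N^0)$ are conditional expectations of $(X^0,V^0)$, and they converge to $(X^0,V^0)$ in $L^2$. For $V^0$, this is clear when $u^0$ is continuous and follows in general by density in $L^2(\rho^0)$.

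Let $X_N$ be the sticky particle solutions, and fix $T$. By Proposition \ref{p:sticky} and part (a), there is a function $X$ such that
\[
X_N\to X\ \text{ in }C([0,T];L^2),\qquad V_N\to V=\p_tX\ \text{ in }L^1((0,T)\times(0,1)).
\]
We choose $X(t,\cdot)$ nondecreasing and right-continuous. It is then bounded by $R$ and $R$-Lipschitz in $t$ for every $m$. By (F1), $Y_N\to Y$ in $C([0,T];L^1)$. Along a subsequence, $V_N(t)\to V(t)$ in $L^1$ for a.e.\ $t$. All these functions are uniformly bounded, so (L1) and \eqref{e:ole} pass to the limit at such times. The sequence $X_N$ does not depend on $T$, so $X$ is defined for all $t\geq0$. \qed

\subsection{Failure of Lipschitz dependence}
Some logarithmic loss in \eqref{e:stab} is unavoidable, even for the density alone.

\begin{PROP}\label{p:sharp}
Let $F[f]=\int|w-\bar w|\dd f(y,w)$, where $\bar w=\int w\dd f$. This force satisfies \textup{(F1)} and \textup{(F2)}. There are pairs of sticky particle solutions, with data in $\cB_1$, for which $\e=\|X^0-\wt X^0\|+\|V^0-\wt V^0\|$ is positive and arbitrarily small, and
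\[
\cW_1(\rho(1),\wt\rho(1))\ge\tfrac17\,\e\sqrt{\log(1/\e)}.
\]
\end{PROP}

\begin{proof}
The force is bounded by $2R$ for $f$ supported in $\cB_R$, and it is $2$-Lipschitz for $\cW_1$. It is the same for all particles, so the motion relative to the center of mass is force-free.

Take $2^n$ particles of equal mass, indexed by $s\in\{-1,1\}^n$. Let $\alpha_j=2^{j-n-1}$, and let $\xi_1,\dots,\xi_n>0$ satisfy $\sum_{i>j}\xi_i<\xi_j$. The times $t_j=\xi_j/\alpha_j$ decrease with $j$. We claim that
\[
x_s(t)=\sum_{j=1}^ns_j(\xi_j-\alpha_jt)_+
\]
is a force-free sticky motion. Indeed, for $t<t_j$,
\[
\sum_{i>j}(\xi_i-\alpha_it)_+\le(1-t/t_j)\sum_{i>j}\xi_i<\xi_j-\alpha_jt.
\]
So the particles are ordered lexicographically, and two whose indices first differ in place $j$ meet exactly at time $t_j$. Momentum is conserved in each merger.

For $t_{j+1}<t<t_j$ (with $t_{n+1}=0$), the velocities are $-\sum_{i\le j}s_i\alpha_i$. Their mean absolute value is $\alpha_j$, because $\sum_{i<j}\alpha_i<\alpha_j$. With $\alpha_0=0$, the center of mass therefore has acceleration
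\[
\sum_{j=1}^n(\alpha_j-\alpha_{j-1})\mathbf 1_{\{t<t_j\}}.
\]

Now take $\xi_j=2^{-n}4^{-j}$ and $\wt\xi_j=\xi_j+\delta$, with $\delta=8^{-n}/(2n)$. Both sequences are allowed, all collisions occur before time $\frac12$, and $\e=\delta\sqrt n$. The difference of the two accelerations is nonnegative, and its integral is $\delta\sum_j(\alpha_j-\alpha_{j-1})/\alpha_j\ge n\delta/2$. At time $1$ the centers of mass thus differ by at least $n\delta/4=\e\sqrt n/4$. Since $\log(1/\e)\le3n$, the claim follows.
\end{proof}

\section{The selection principle}\label{s:sel}

We return to the Eulerian problem. The definition makes sense in every dimension.

\begin{DEF}\label{d:weak}
Let $\rho^0\in\cP_c(\R^d)$ and $u^0\in L^\infty(\rho^0)$. A \emph{weak solution} of \eqref{e:EA} consists of a weakly continuous curve $\rho:[0,\infty)\to\cP_c(\R^d)$ with $\rho(0)=\rho^0$ and a Borel field $u$, with the following properties. For each $T$ there is an $R$ such that $f(t)$ is supported in $\cB_R$ for a.e.\ $t\le T$. For every $\zeta\in C_c^1([0,\infty)\times\R^d)$,
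\begin{gather*}
\iint(\p_t\zeta+u\cdot\nabla\zeta)\dd\rho(t)\dd t+\int\zeta(0)\dd\rho^0=0,\\
\iint\big[(\p_t\zeta+u\cdot\nabla\zeta)\,u+\zeta\,F[f(t)](x,u)\big]\dd\rho(t)\dd t+\int\zeta(0)\,u^0\dd\rho^0=0.
\end{gather*}
A weak solution is \emph{admissible} if it satisfies the next two conditions.
\begin{itemize}
\item[(O)] There is a locally bounded function $\lambda\ge0$ on $(0,\infty)$ such that, for a.e.\ $t$,
\[
(u(t,x)-u(t,y))\cdot(x-y)\le\lambda(t)|x-y|^2\qquad\text{for }\rho(t)\otimes\rho(t)\text{-a.e.\ }(x,y).
\]
\item[(E)] $\displaystyle\operatorname*{ess\,lim\,inf}_{t\to0+}\int|u(t)|^2\dd\rho(t)\le\int|u^0|^2\dd\rho^0$.
\end{itemize}
We identify velocity fields that agree $\rho(t)\dd t$-a.e.
\end{DEF}

No rate is prescribed for $\lambda$ as $t\to0$. Neither condition can be dropped, even for $F=0$. Without (O), two atoms may pass through each other. Without (E), an atom at rest may explode into the uniform density on $[-t,t]$, with $u=x/t$.

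\begin{THEOREM}[The selection principle]\label{t:main}
Let $d=1$, and assume \textup{(F1)} and \textup{(F2)}.
\begin{itemize}
\item[(a)] \emph{(Existence and Uniqueness)} For every $\rho^0\in\cP_c(\R)$ and $u^0\in L^\infty(\rho^0)$, system \eqref{e:EA} has exactly one admissible weak solution. It satisfies \textup{(O)} with $\lambda(t)=t^{-1}+C_T$ on each interval $(0,T]$.
\item[(b)] \emph{(Stability)} Suppose the Lagrangian data of two admissible solutions are bounded by $R^0$ and satisfy $\|X^0-\wt X^0\|+\|V^0-\wt V^0\|\le\e$, with $0<\e\le\frac12$. Then
\[
\sup_{t\le T}\cW_2(\rho(t),\wt\rho(t))+\int_0^T\cW_1(f(t),\wt f(t))\dd t\le C\e\exp\big(C\sqrt{\log(1/\e)}\big),
\]
where $C$ depends only on $T$, $R^0$ and $F$.
\item[(c)] \emph{(Approximability)} If $\rho^0$ consists of finitely many atoms, the admissible solution is given by the sticky particle dynamics. In general, it is the limit of the sticky particle solutions of Section \ref{ss:exist}. If $u^0$ is Lipschitz, the error, measured as in \textup{(b)}, is $O\big(N^{-1}\exp(C\sqrt{\log N})\big)$.
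\end{itemize}
\end{THEOREM}

We show that the admissible solution is exactly the one generated by Theorem \ref{t:lag}(b). Part (b) then follows from \eqref{e:stab}. Part (c) follows from (b) and Proposition \ref{p:sticky}, since the data in Section \ref{ss:exist} are within $O(1/N)$ of $(X^0,V^0)$ when $u^0$ is Lipschitz.

\subsection{Construction of the solution}
Let $X$ be given by Theorem \ref{t:lag}(b), and put $\rho(t)=X(t)_\#\mathrm dm$. Let $u$ be a Borel density of $X(t)_\#(V(t)\dd m)\dd t$ with respect to $\rho(t)\dd t$. By Lemma \ref{l:kin}, $V=u(t,X)$ a.e., so the two definitions of $f(t)$ agree.

For a test function $\zeta$, put $z(t,m)=\zeta(t,X(t,m))$. Then $\p_tz=(\p_t\zeta+u\,\p_x\zeta)(t,X)$, and integrating this identity gives the continuity equation. Since $\p_tz(t)$ lies in the range of $P_{X(t)}$, formula \eqref{e:proj} gives
\[
\int_0^\infty\la V,\p_tz\ra\dd t=\int_0^\infty\la Y,\p_tz\ra\dd t=-\la V^0,z(0)\ra-\int_0^\infty\la a,z\ra\dd t.
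\]
This is the momentum equation. Condition (O), with the stated $\lambda$, is \eqref{e:ole}. Condition (E) follows from $\|V(t)\|\le\|Y(t)\|\le\|V^0\|+Ct$.

\subsection{Uniqueness of admissible solutions}
Let $(\rho,u)$ be any admissible solution. Fix $T$, let $R$ be as in Definition \ref{d:weak}, and let $X(t)$ be the monotone rearrangement of $\rho(t)$. Write $P_t=P_{X(t)}$. As in the force-free argument of \cite{HK}, the task is to recover a Lagrangian description.

\subsubsection*{Step 1: The flow}
The distribution function $M$ of $\rho$ satisfies $\p_tM=-\rho u$ and $\p_xM=\rho$, so $|\p_tM|\le R\,\p_xM$ as measures. Hence
\[
M(r,x-R(t-r))\le M(t,x)\le M(r,x+R(t-r))\qquad\text{for }r\le t\le T.
\]
This means that $X$ is $R$-Lipschitz in $t$. Let $V=\p_tX$. Differentiating $\int\zeta\dd\rho(t)=\int\zeta(X(t))\dd m$ in two ways shows that, for a.e.\ $t$,
\[
\la V(t)-u(t,X(t)),\zeta'(X(t))\ra=0\qquad\text{for all }\zeta\in C^1(\R).
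\]
Both $V(t)$ and $u(t,X(t))$ lie in the range of $P_t$, so they are equal.

Put $a(t)=F[f(t)](X(t),V(t))$, which is bounded on $[0,T]$. Call $t\in(0,T)$ \emph{good} if $V(t)=u(t,X(t))$, $|V(t)|\le R$, the function $\lambda(t)X(t)-V(t)$ is nondecreasing, and
\begin{equation}\label{e:mom}
\la V(t),\zeta(X(t))\ra=\la V^0,\zeta(X^0)\ra+\int_0^t\big(\la V^2,\zeta'(X)\ra+\la a,\zeta(X)\ra\big)\dd\tau
\end{equation}
for all $\zeta\in C^1(\R)$. By (O) and the momentum equation, almost every time is good.

Fix a good time $s$, and let $\Lambda=\sup_{[s,T]}\lambda$. Gr\"onwall's inequality gives
\[
X(t,m')-X(t,m)\le e^{\Lambda T}\big(X(r,m')-X(r,m)\big),\qquad s\le r\le t\le T,
\]
first for a.e.\ pair $m<m'$, and then for all pairs by right-continuity. Therefore
\begin{equation}\label{e:trans}
X(t)=\Theta_{r,t}\circ X(r)\quad\text{for a map }\Theta_{r,t}:\R\to\R\text{ with }\Lip(\Theta_{r,t})\le e^{\Lambda T}.
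\end{equation}
The constants in Steps 2 and 3 may depend on $s$.

\subsubsection*{Step 2: Each cluster conserves momentum}
For good times $s\le r<t$, define
\begin{align*}
H(r,t)&=V(t)-V(r)-\int_r^ta\dd\tau,\\
\gamma(r,t)&=(t-r)^2+\int_r^t\big(\|V(\tau)-V(r)\|+\|V(\tau)-V(t)\|\big)\dd\tau.
\end{align*}
The quantity $H$ is additive over adjacent time intervals. We claim that there are partitions $r=t_0<\dots<t_n=t$ by good times for which
\begin{equation}\label{e:part}
\sum_{i=1}^n\gamma(t_{i-1},t_i)\quad\text{is arbitrarily small.}
\end{equation}
To see this, take as interior points those of $\vartheta+h\mathbb Z$ in $(r,t)$. They are good for a.e.\ $\vartheta\in(0,h)$. The two end intervals contribute $O(h)$. The average over $\vartheta$ of the remaining sum is at most
\[
hT+2\sup_{0<\eta<h}\int_r^{t-\eta}\|V(\tau+\eta)-V(\tau)\|\dd\tau,
\]
which tends to $0$ with $h$.

Now subtract \eqref{e:mom} at the times $t$ and $r$, and use $\zeta(X(t))-\zeta(X(r))=\int_r^t\zeta'(X)V\dd\tau$. The result is
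\[
\la H(r,t),\zeta(X(t))\ra=\int_r^t\Big(\big\la(V(\tau)-V(r))V(\tau),\zeta'(X(\tau))\big\ra+\big\la a(\tau),\zeta(X(\tau))-\zeta(X(t))\big\ra\Big)\dd\tau.
\]
Hence
\begin{equation}\label{e:one}
|\la H(r,t),\zeta(X(t))\ra|\le C\Lip(\zeta)\,\gamma(r,t).
\end{equation}
By mollification, \eqref{e:one} holds for every Lipschitz $\zeta$. Apply it on each interval $[t_{i-1},t_i]$ of a partition of $[r,t]$, with the function $\zeta\circ\Theta_{t_i,t}$. By \eqref{e:trans}, the function paired with $H(t_{i-1},t_i)$ is $\zeta(X(t))$ for every $i$. Summing and using \eqref{e:part}, we obtain $\la H(r,t),\zeta(X(t))\ra=0$. Thus
\begin{equation}\label{e:PH}
P_tH(r,t)=0\qquad\text{for all good }s\le r<t.
\end{equation}

\subsubsection*{Step 3: The sign of the impulse}
Write $V(r)=\Lambda X(r)-G$, where $G$ is nondecreasing. By \eqref{e:PH} and $P_tV(t)=V(t)$,
\[
H(r,t)=(I-P_t)H(r,t)=(I-P_t)G-(I-P_t)\Big(\Lambda X(r)+\int_r^ta\dd\tau\Big).
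\]
Let $W$ be bounded and nondecreasing. Two nondecreasing functions have nonnegative covariance on each cluster, so $\la(I-P_t)G,W\ra\ge0$.

The remaining terms are small. First,
\[
X(r)=X(t)-(t-r)V(t)-\int_r^t(V(\tau)-V(t))\dd\tau,
\]
so $\|(I-P_t)X(r)\|\le\gamma(r,t)$. Second, $F[f(\tau)](X(t),V(t))$ lies in the range of $P_t$, so (F1) gives
\[
\|(I-P_t)a(\tau)\|\le L_R\big(R(t-\tau)+\|V(\tau)-V(t)\|\big).
\]
It follows that $\la H(r,t),W\ra\ge-C\|W\|\,\gamma(r,t)$. Summing over the partitions in \eqref{e:part} yields
\begin{equation}\label{e:sign}
\la H(s,t),W\ra\ge0\qquad\text{for all good }t>s.
\end{equation}

Take $W=-\mathbf 1_{(0,m)}$ in \eqref{e:sign}, and pair \eqref{e:PH} with $1$ and with $X(t)$. This gives the three parts of (L1) for the shifted function $X(s+\cdot)$. Condition (L2) holds with $K=1+\Lambda T$. Hence $X(s+\cdot)$ is a Lagrangian solution on $[0,T-s]$ with data $(X(s),V(s))$.

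\subsubsection*{Step 4: The initial time}
Let $X^{(s)}$ be the solution of Theorem \ref{t:lag}(b) with data $(X(s),V(s))$. By Step 3 and Theorem \ref{t:lag}(a), $X(s+\cdot)=X^{(s)}$ on $[0,T-s]$. The bounds of $X^{(s)}$ do not depend on $s$, since its data are bounded by $R$.

By (E), there are good times $s_n\to0$ with $\limsup_n\|V(s_n)\|\le\|V^0\|$. We have $X(s_n)\to X^0$ uniformly, so \eqref{e:mom} gives
\[
\la V(s_n),\zeta(X^0)\ra\to\la V^0,\zeta(X^0)\ra\qquad\text{for all }\zeta\in C^1(\R).
\]
By density in $L^2(\rho^0)$, this also holds for $\zeta=u^0$. Thus $\la V(s_n),V^0\ra\to\|V^0\|^2$, and therefore $V(s_n)\to V^0$ in $L^2$. By \eqref{e:stab}, $X^{(s_n)}$ converges to the solution of Theorem \ref{t:lag}(b) with data $(X^0,V^0)$. So $X$ is that solution, and $u$ is determined by $V=u(t,X)$. This completes the proof of Theorem \ref{t:main}. \qed

\subsection{The Cucker--Smale force}
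\begin{COR}\label{c:LT}
Let $F$ be given by \eqref{e:align} with $p=2$ and $\theta=0$, where $\phi\ge0$ is even, Lipschitz, and nonincreasing on $[0,\infty)$. Then the entropic solution of \cite{LT} is the only weak solution satisfying \textup{(O)} and \textup{(E)}.
\end{COR}
\begin{proof}
Put $\mathcal F(X)(m)=\int_0^1\Phi(X(m)-X(m'))\dd m'$ and $\Psi^0=V^0+\mathcal F(X^0)$. For a Lagrangian solution, $a=-\p_t\mathcal F(X)$, so $Y=\Psi^0-\mathcal F(X)$. Let $I_{\mathcal K}$ be the indicator of the cone of nondecreasing functions in $L^2(0,1)$. Then (L1) says that
\[
\p_tX+\mathcal F(X)+\p I_{\mathcal K}(X)\ni\Psi^0,\qquad X(0)=X^0.
\]
Galtung \cite[Results 1 and 3]{Gal} proved that this gradient flow has a unique solution, and that its distribution function is the entropy solution of the balance law of \cite{LT}. Now apply Theorem \ref{t:main}.
\end{proof}

\section{Radially symmetric flows}\label{s:radial}

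Let $d\ge2$. We call $F$ \emph{rotation invariant} if
\[
F[(O,O)_\#f](Ox,Ov)=O\,F[f](x,v)\qquad\text{for every orthogonal matrix }O.
\]
This holds for \eqref{e:align} when $\phi$ is radial. A pair $(\rho,u)$ is \emph{radial} if $O_\#\rho=\rho$ and $u(Ox)=Ou(x)$ for every such $O$. Smooth radial solutions of the Euler-alignment system are studied in \cite{Tan}, and radial flows of a pressureless gas, with absorption at the origin, in \cite{CHT}.

Let $\nu$ be the uniform probability measure on the unit sphere. Radial pairs correspond one-to-one to \emph{profiles} $(\mu,U)$, where $\mu$ is an even probability measure on $\R$ and $U$ is odd. Namely, $\rho$ is the image of $\mu\otimes\nu$ under $(r,\omega)\mapsto r\omega$, and $u(r\omega)=U(r)\omega$.

\begin{THEOREM}\label{t:radial}
Let $d\ge2$, and let $F$ be rotation invariant and satisfy \textup{(F1)} and \textup{(F2)}. For all radial data with $\rho^0\in\cP_c(\R^d)$ and $u^0\in L^\infty(\rho^0)$, system \eqref{e:EA} has exactly one radial admissible weak solution. The profiles of such solutions obey the stability estimate of Theorem \ref{t:main}\textup{(b)}.
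\end{THEOREM}

\begin{proof}
For $g\in\cP_c(\R^2)$, let $g^\sharp$ be the image of $g\otimes\nu$ under $(r,v,\omega)\mapsto(r\omega,v\omega)$. This measure is invariant under all $(O,O)$, and $\cW_1(g^\sharp,h^\sharp)\le\cW_1(g,h)$. The vector $F[g^\sharp](r\omega,v\omega)$ is fixed by every reflection that fixes $\omega$. Hence
\[
F[g^\sharp](r\omega,v\omega)=F_1[g](r,v)\,\omega
\]
for a scalar $F_1$ that is independent of $\omega$. The force $F_1$ inherits (F1) and (F2). It is odd in $(r,v)$, and it is unchanged when $g$ is reflected through the origin. By uniqueness, the admissible 1D solution with force $F_1$ is a profile for all time if it is one initially. It therefore suffices to show that a radial pair is an admissible solution for $F$ if and only if its profile is an admissible solution for $F_1$.

Given a scalar test function $\zeta$ and a vector test function $\chi$ on $[0,\infty)\times\R^d$, put
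\[
\bar\zeta(t,r)=\int\zeta(t,r\omega)\dd\nu(\omega),\qquad\bar\chi(t,r)=\int\omega\cdot\chi(t,r\omega)\dd\nu(\omega).
\]
Since $u\cdot\nabla=U\p_r$ along each line through the origin, the continuity equation tested with $\zeta$ is the 1D continuity equation tested with $\bar\zeta$. In the same way, the momentum equation tested with $\chi$ is the 1D momentum equation tested with $\bar\chi$. Every even $C_c^1$ function $\bar\zeta$ arises in this way, from $\zeta=\bar\zeta(t,|x|)$. Every odd $C_c^1$ function $\bar\chi$ arises from $\chi=\bar\chi(t,|x|)x/|x|$. For test functions of the opposite parities, the 1D equations hold by symmetry. So the two notions of weak solution agree.

The energies are equal, so (E) is the same condition in both settings. For (O), let $x=r\omega$, $y=r'\omega'$ and $c=\omega\cdot\omega'$. Put
\[
\Xi(r,r')=\lambda(r-r')^2-(U(r)-U(r'))(r-r').
\]
Since $U$ is odd,
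\[
\lambda|x-y|^2-(u(x)-u(y))\cdot(x-y)=\tfrac{1+c}2\,\Xi(r,r')+\tfrac{1-c}2\,\Xi(r,-r').
\]
The measure $\mu$ is even, so the 1D condition implies the $d$-dimensional one. Conversely, $c$ is arbitrarily close to $1$ with positive probability, so the $d$-dimensional condition implies that $\Xi\ge0$ for $\mu\otimes\mu$-a.e.\ $(r,r')$.
\end{proof}

Radial Lipschitz solutions are admissible while they exist, so Theorem \ref{t:radial} continues them past blowup. Concentrations on spheres and at the origin are allowed. The uniqueness asserted here is within the radial class.

\section{Asymptotic behavior of the solution}\label{s:flock}

Flocking estimates for particles pass to our solutions, as in \cite[Section 7]{LT}. The Lyapunov functional below is that of Ha and Liu \cite{HL}; see \cite{TT,BT} for its use with normalized and nonlinear forces. Let $\cD(t)$ be the diameter of the support of $\rho(t)$, and let $\cV(t)$ be the $\rho(t)$-essential oscillation of $u(t)$.

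\begin{THEOREM}\label{t:flock}
Let $d=1$, and let $F$ be given by \eqref{e:align} with $2\le p<3$. Suppose $\phi$ is positive, even, locally Lipschitz and nonincreasing on $[0,\infty)$, with $\int_0^\infty\phi=\infty$. Define
\[
c=2^{2-p}\phi(0)^{-\theta},\qquad\overline{\cD}=\Phi^{-1}\Big(\Phi(\cD(0))+\frac{\cV(0)^{3-p}}{c(3-p)}\Big).
\]
Then the admissible solution satisfies $\cD(t)\le\overline\cD$ for all $t$, and $\cV(t)\le w(t)$ for a.e.\ $t$, where
\[
\dot w=-c\,\phi(\overline\cD)\,w^{p-1},\qquad w(0)=\cV(0).
\]
In particular, $\cV$ decays exponentially if $p=2$, and $\cV(t)=O(t^{-1/(p-2)})$ if $2<p<3$.
\end{THEOREM}

\begin{proof}
The particle approximations of Section \ref{ss:exist} satisfy $\cD_N(0)\le\cD(0)$ and $\cV_N(0)\le\cV(0)$. Let $v_+$ and $v_-$ be the largest and smallest particle velocities. For a.e.\ $t$ we have $\dot\cD_N\le\cV_N$ and
\[
\dot\cV_N\le-\frac{\phi(\cD_N)}{\phi(0)^\theta}\sum_jm_j\big[(v_+-v_j)^{p-1}+(v_j-v_-)^{p-1}\big]\le-c\,\phi(\cD_N)\,\cV_N^{p-1}.
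\]
Collisions leave $\cD_N$ unchanged and do not increase $\cV_N$. Hence
\[
c\,\Phi(\cD_N)+\frac{\cV_N^{3-p}}{3-p}
\]
is nonincreasing. This gives $\cD_N\le\overline\cD$, and then $\cV_N\le w$. Both bounds are independent of $N$. They pass to the limit because $X_N(t)\to X(t)$ in $L^2$ for every $t$ and, along a subsequence, $V_N(t)\to V(t)$ in $L^1$ for a.e.\ $t$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AL} J. O. Adeleke and T. M. Leslie, \emph{Unidirectional entropic solutions of the pressureless Euler alignment system}, arXiv:2606.11159.
\bibitem{BT} M. Black and C. Tan, \emph{Asymptotic behaviors for the compressible Euler system with nonlinear velocity alignment}, J. Differential Equations 380 (2024).
\bibitem{Bou} F. Bouchut, \emph{On zero pressure gas dynamics}, in Advances in Kinetic Theory and Computing, World Scientific, 1994.
\bibitem{BJ} F. Bouchut and F. James, \emph{Duality solutions for pressureless gases, monotone scalar conservation laws, and uniqueness}, Comm. Partial Differential Equations 24 (1999).
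\bibitem{BGSW} Y. Brenier, W. Gangbo, G. Savar\'e and M. Westdickenberg, \emph{Sticky particle dynamics with interactions}, J. Math. Pures Appl. 99 (2013).
\bibitem{BG} Y. Brenier and E. Grenier, \emph{Sticky particles and scalar conservation laws}, SIAM J. Numer. Anal. 35 (1998).
\bibitem{CHT} G. Cao, F. Huang and G. Tang, \emph{Radial pressureless Euler flow: structure and stability of absorption at the origin}, arXiv:2610.16436.
\bibitem{CCT} J. A. Carrillo, Y.-P. Choi and E. Tadmor, \emph{Lagrangian formulation and Eulerian closure in alignment dynamics}, arXiv:2604.10253.
\bibitem{CCTT} J. A. Carrillo, Y.-P. Choi, E. Tadmor and C. Tan, \emph{Critical thresholds in 1D Euler equations with non-local forces}, Math. Models Methods Appl. Sci. 26 (2016).
\bibitem{CS} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007).
\bibitem{DMN} R. De la cruz, R. Mondal and W. Neves, \emph{Existence and uniqueness of entropy solutions for nonautonomous pressureless gas dynamics}, arXiv:2611.21180.
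\bibitem{DCBC} M. R. D'Orsogna, Y.-L. Chuang, A. L. Bertozzi and L. S. Chayes, \emph{Self-propelled particles with soft-core interactions: patterns, stability, and collapse}, Phys. Rev. Lett. 96 (2006).
\bibitem{ERS} W. E, Yu. G. Rykov and Ya. G. Sinai, \emph{Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics}, Comm. Math. Phys. 177 (1996).
\bibitem{Gal} S. T. Galtung, \emph{The sticky particle dynamics of the 1D pressureless Euler-alignment system as a gradient flow}, Appl. Math. Optim. (2025); arXiv:2403.19020.
\bibitem{GRSW} P. Gwiazda, D. N. Reynolds, A. \'Swierczewska-Gwiazda and J. Wo\'znicki, \emph{Weak-strong stability and uniqueness of measure-valued solutions to (nonlocal) pressureless Euler-type systems}, arXiv:2611.34227.
\bibitem{HHK} S.-Y. Ha, T. Ha and J.-H. Kim, \emph{Emergent behavior of a Cucker--Smale type particle model with nonlinear velocity couplings}, IEEE Trans. Automat. Control 55 (2010).
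\bibitem{HHW} S.-Y. Ha, F. Huang and Y. Wang, \emph{A global unique solvability of entropic weak solution to the one-dimensional pressureless Euler system with a flocking dissipation}, J. Differential Equations 257 (2014).
\bibitem{HL} S.-Y. Ha and J.-G. Liu, \emph{A simple proof of the Cucker--Smale flocking dynamics and mean-field limit}, Commun. Math. Sci. 7 (2009).
\bibitem{HW} F. Huang and Z. Wang, \emph{Well posedness for pressureless flow}, Comm. Math. Phys. 222 (2001).
\bibitem{Hynd} R. Hynd, \emph{A trajectory map for the pressureless Euler equations}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem{HK} R. Hynd and H. K. Kim, \emph{Uniqueness of pressureless flow}, arXiv:2610.11927.
\bibitem{LT} T. M. Leslie and C. Tan, \emph{Sticky particle Cucker--Smale dynamics and the entropic selection principle for the 1D Euler-alignment system}, Comm. Partial Differential Equations 48 (2023).
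\bibitem{LT26} T. M. Leslie and C. Tan, \emph{Entropic solutions to the 1D pressureless Euler system with nonlocal interactions}, arXiv:2606.04785.
\bibitem{MT} S. Motsch and E. Tadmor, \emph{A new model for self-organized dynamics and its flocking behavior}, J. Stat. Phys. 144 (2011).
\bibitem{NS} L. Natile and G. Savar\'e, \emph{A Wasserstein approach to the one-dimensional sticky particle system}, SIAM J. Math. Anal. 41 (2009).
\bibitem{Tad} E. Tadmor, \emph{Swarming: hydrodynamic alignment with pressure}, Bull. Amer. Math. Soc. 60 (2023).
\bibitem{TT} E. Tadmor and C. Tan, \emph{Critical thresholds in flocking hydrodynamics with non-local alignment}, Philos. Trans. Roy. Soc. A 372 (2014).
\bibitem{Tan} C. Tan, \emph{Eulerian dynamics in multidimensions with radial symmetry}, SIAM J. Math. Anal. 53 (2021).
\bibitem{Yud} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).
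\end{thebibliography}

\end{document}
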